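# The ordered Ramsey number of the alternating path

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *alternating path* $AP_n$ is the ordered path that visits its vertices in the order $1,n,2,n-1,\dots$. Balko, Cibulka, Král and Kynčl showed that its ordered Ramsey number is at least $(5/2+o(1))n$. Recently Kucheriya, Lo, Petr, Sgueglia and Yan found an upper bound of the form $(2+\sqrt2/2+o(1))n$ which is exact for all $n\le 13$, and predicted that it is nevertheless not sharp for large $n$. We confirm this prediction by showing that even the leading constant is too large. We also raise the lower bound to $8n/3-O(1)$.

## 1 Introduction

The *Ramsey number* of a graph $H$ is the least $N$ such that every red-blue colouring of the edges of $K_N$ contains a monochromatic copy of $H$. Paths are among the few graphs for which it is well understood: Gerencsér and Gyárfás [8] proved that for the $n$-vertex path it equals $\lfloor 3n/2\rfloor-1$.

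The problem changes considerably when the vertices are ordered. For a graph $H$ with a linearly ordered vertex set, the *ordered Ramsey number* $R_<(H)$ is the least $N$ such that every red-blue colouring of the complete graph on $\{1,\dots,N\}$ contains a monochromatic copy of $H$ with its vertices in the prescribed order. The systematic study of these numbers began with Balko, Cibulka, Král and Kynčl [2] and Conlon, Fox, Lee and Sudakov [5]; see [1] for a survey. For paths the answer depends heavily on the ordering. The monotone path, for instance, has ordered Ramsey number $(n-1)^2+1$, by the argument of Erdős and Szekeres [6].

The *alternating path* $AP_n$ visits its vertices in the order $1,n,2,n-1,\dots$. Balko, Cibulka, Král and Kynčl asked whether it has the smallest ordered Ramsey number among all orderings of the path, and proved that
$$5\lfloor n/2\rfloor-4\le R_<(AP_n)\le(2+\sqrt2+o(1))n.$$
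Their constant $5/2$ has not been improved since. Barát, Freschi and Tóth [4] lowered the upper bound to $3n+3$. Independently, Kucheriya, Lo, Petr, Sgueglia and Yan [10] proved that
$$R_<(AP_n)\le 2n-2+\left\lfloor\frac{\sqrt{2(n-2)^2+(-1)^n}-1}{2}\right\rfloor=\Big(2+\frac{\sqrt2}{2}+o(1)\Big)n.\tag{1}$$
Computations of Poljak, reported in [10], show that (1) is an equality for $2\le n\le13$. Despite this, the authors of [10] expected that (1) is not sharp for large $n$, a prediction repeated in [11]. We prove it in a strong form.

**Theorem 1.** *There is $\varepsilon>0$ such that $R_<(AP_n)\le(2+\sqrt2/2-\varepsilon)n$ for all sufficiently large $n$.*

On the other hand, (1) is not far from the truth.

**Theorem 2.** *For every $d\ge1$ we have $R_<(AP_{12d+2})>32d$. Hence $R_<(AP_n)\ge 8n/3-O(1)$.*

Thus, for large $n$, the ratio $R_<(AP_n)/n$ lies between $2.666$ and $2.708$. We do not determine the exact constant, and our proof gives no explicit $\varepsilon$.

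### 1.1 Organisation of the paper

In Section 2 we prove a double counting identity for alternating paths. In Section 3 we show that, if Theorem 1 fails, then this count is nearly tight in both colours, and we pass to a limit in which it is exactly tight. In Section 4 we find certain special rows in the limit and determine where they lie. These lead to a contradiction in Section 5. Theorem 2 is proved in Section 6, which uses only the first paragraph of Section 2. We finish with some open problems.

## 2 Zigzags

Represent the edge $ij$ of $K_N$, where $i<j$, by the *cell* $(x,y)=(i,N+1-j)$, which lies in *row* $x$ and *column* $y$. The cells are then the pairs of positive integers with $x+y\le N$. Rows and columns are both called *lines*. A *zigzag* is a sequence of cells in which each step increases one coordinate and fixes the other, and the two kinds of step alternate. Its *length* is its number of cells. A copy of $AP_n$ is exactly a zigzag of length $n-1$ whose first step stays in a column. In particular, every zigzag of length $n$ contains a copy of $AP_n$.

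Let $G$ be a set of cells. The *value* of a line at one of its cells $e$ is the greatest length of a zigzag in $G$ that meets the line only in its last cell, and does so no later than $e$. The value is $0$ if there is no such zigzag. We note two facts.

- Values at $(x,y)$ are at most $2\min(x,y)$.
- If a zigzag of length $s$ in $G$ starts in a line that already has value $v$, then both lines through its last cell have value at least $v+s-2$ there.

Suppose that the two lines through a cell of $G$ have values $a$ and $b$ just before that cell. At the cell, their values become $\max(a,b+1)$ and $\max(b,a+1)$. The sum therefore increases by $2+\max(|a-b|-1,0)$. We call the second term the *waste* of the cell.

This bookkeeping is in the spirit of Graham and Kleitman [9]. The extremal bound it gives is known; see [7, 3].

**Lemma 3.**

1. *The sum of the final values of all lines equals $2|G|$ plus the total waste.*
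2. *Suppose $G$ lies in the intersection of $t$ rows and $t$ columns. If $|G|=\Omega(t^2)$, then $G$ contains a zigzag of length $\Omega(t)$. If $|G|=t^2-o(t^2)$, then it contains one of length $2t-o(t)$.*

**Proof.** For (1), sum the increases over all cells. For (2), renumber the rows and columns as $1,\dots,t$, and let $L$ be the greatest length of a zigzag. By (1),
$$|G|\le\sum_{x\le t}\min(2x,L)=t^2-(t-L/2)^2+O(t).\qquad\square$$

## 3 From colourings to limit lines

Suppose that Theorem 1 is false. Put
$$m=n/2,\qquad M=2+\sqrt2,\qquad Y=M-1.$$
Then, along a sequence $n\to\infty$, there are colourings with $N=(M+2+o(1))m$ and no monochromatic zigzag of length $n$. We rescale by dividing coordinates by $m$, and lengths and values by $n$. We write $\hat x=\min(x,1)$, and $\bar c$ for the colour other than $c$.

The following choice of region and of grey cells is taken from [10]; a similar idea appears in [4]. Let
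$$P=\{(x,y):0\le x,y\le M,\ x+y\le M+2\},$$
and call the two triangles $x\le y-Y$ and $y\le x-Y$ in $P$ *grey*. Let $G_c$ consist of the cells of $P$ of colour $c$, together with all grey cells. Values with respect to $G_c$ are called *$c$-values*.

A zigzag in $P$ through $(x,y)$ has length at most $x+(M-y)+o(1)$, and also at most $y+(M-x)+o(1)$. So all zigzags in $G_c$, including those that use grey cells, have length at most $1+o(1)$. Hence a line at position $x$ has final $c$-value at most $\hat x+o(1)$, and Lemma 3(1) gives $|G_c|\le(2M-1+o(1))m^2$.

However, $P$ has area $5+4\sqrt2$ and its grey part has area $1$. So
$$|G_{\rm red}|+|G_{\rm blue}|=(6+4\sqrt2+o(1))m^2=2(2M-1+o(1))m^2.$$
The count is therefore nearly tight in both colours. It follows that all but $o(m)$ lines are *good*: the total unscaled waste of their cells is $o(n)$, and both of their final values are $\hat x+o(1)$.

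We now pass to a limit. The *profile* of a line consists of its position and its two value functions, modified as follows. We cap the unscaled increase at each cell at $2$, interpolate linearly, and extend by a constant to $[0,M]$. For a good line this changes the values by $o(1)$.

The modified functions are $1$-Lipschitz, so the profiles lie in a compact metric space. Give each line mass $1/m$. Along a subsequence, the resulting measures on row profiles and on column profiles converge weakly. Discarding $o(m)$ further lines, we may assume that every good line is within $o(1)$ of the support of the corresponding limit measure.

From now until the end of Section 5, *rows* and *columns* are the points of these two supports, and the original lines are called *finite*. We use the following standard consequences of weak convergence.

- Positions are distributed according to Lebesgue measure, and there are lines at every position.
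- Every sequence of rows has a subsequence converging to a row, and likewise for columns.
- A nonempty open set of lines has positive measure. So a closed condition that holds for almost every line in an open interval of positions holds for every line in that interval.
- Every line is a limit of good finite lines. More generally, every Borel set $T$ of lines is *approximated* by sets of good finite lines, each within $o(1)$ of $T$, whose measures converge to the restriction of the limit measure to $T$.

A row at position $x$ has values at each *time* $y$, and a column at position $y$ has values at each *depth* $x$. Pairs of values are written in the order (red, blue). A row and a column *agree in $c$* if their $c$-values are equal at the point where they cross.

**Lemma 4.** *The following statements hold, as do their transposes.*

**(P1)** *Values are non-decreasing and $1$-Lipschitz, and are at most $\min(x,y,1)$ at $(x,y)$. Outside the grey triangles, the sum of the two values of a line is $1$-Lipschitz. In the triangle $x\le y-Y$ all values equal $x$. A row at $x\le2$ has values $(\hat x,\hat x)$ at time $Y+\hat x$.*

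**(P2)** *A row and a column crossing at a point with $x+y<M+2$ agree in some colour.*

**(P3)** *If the $c$-value of a line increases by $\Delta>0$ on a closed interval, then the lines that cross it there and agree with it in $c$ have measure at least $\Delta$. Every value it takes on the interval is the common value at some such crossing. If the slope is $1$ throughout, the line agrees in $c$ with every line crossing the interior of the interval.*

**(P4)** *If a row at $x$ has $c$-value $x$ at time $y$, then every row at $x'<x$ has $c$-value $x'$ at time $y-(x-x')$.*

**Proof.** The grey triangle $x\le y-Y$ contains the diagonal zigzags that start in the first row, which gives the values there. The rest of (P1) follows from the definitions.

Every cell belongs to some $G_c$, and on a good finite line its waste is $o(n)$. This proves (P2).

An increase by $\Delta$ requires $(\Delta-o(1))m$ cells of $G_c$, which gives the first assertion of (P3). For the second, apply the first to subintervals on which the value increases but stays close to the given value, and take a limit. The third holds because agreement is a closed condition.

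For (P4), a zigzag of length $x-o(1)$ in the rows up to $x$ visits almost all of these rows. If it ends by time $y$, then it reaches position $x'$ with length $x'-o(1)$, and does so by time $y-(x-x')+o(1)$. The conclusion therefore holds for almost every row, and so for every row. $\square$

An open set $U\subseteq P$ disjoint from the grey triangles *has colour $c$* if it contains $o(n^2)$ cells of colour $\bar c$.

**Lemma 5.** *Each of the following conditions implies that $U$ has colour $c$:*

1. *no row and column crossing in $U$ agree in $\bar c$;*
2. *all columns have one and the same $\bar c$-value throughout $U$;*
3. *the $c$-value of every row has slope $1$ throughout $U$.*

*If $U$ has colour $c$, then $\bar c$-values are locally constant along lines in $U$, and all lines crossing in $U$ agree in $c$. Their common value increases at rate exactly $1$ along each diagonal segment $s\mapsto(x+s,y+s)$ in $U$.*

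**Proof.** Under (1), for large $n$, a given compact subset of $U$ contains no cell of colour $\bar c$ whose two lines are good. Under (2), almost every cell of colour $\bar c$ raises the value of one of its lines within a range of $o(n)$ unscaled values, and this can happen only $o(n)$ times to each line. Under (3), almost all cells of each good finite row in $U$ have colour $c$.

Now suppose that $U$ has colour $c$. An increase of a $\bar c$-value in $U$, or a crossing without agreement in $c$, is an open condition. Either would therefore produce $\Omega(n^2)$ cells of colour $\bar c$. So there is a common $c$-value $g(x,y)$, which is Lipschitz.

The total waste is $o(n^2)$. Summing the increases of the $c$-values over a rectangle in $U$ thus shows that the integral of $\partial_xg+\partial_yg$ over the rectangle equals its area. Hence $\partial_xg+\partial_yg=1$ almost everywhere, and the last assertion follows by continuity. $\square$

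We call the last assertion the *diagonal rule*. We also need a version of Lemma 5 for sets of columns that are not intervals.

**Lemma 6.** *Let $x_0<x_1\le2$, and let $T$ be a set of columns of measure $\eta>0$, at positions at most $y_1\le Y$. Suppose that they all have one and the same $\bar c$-value throughout $[x_0,x_1]$. Then almost every column of $T$ agrees in $c$ with every row in $(x_0,x_1)$.*

*If, moreover, the columns of $T$ have $c$-value $v$ at depth $x_0$, then every row at $x\in(x_0,x_1)$ has $c$-value at least $v+\min(x-x_0,\eta)$ at time $y_1$.*

**Proof.** Approximate $T$ by finite columns. As in Lemma 5(2), almost all their cells between depths $x_0$ and $x_1$ have colour $c$. So almost every pair agrees in $c$, which implies the first assertion.

Let $\lambda=\min(x-x_0,\eta)$. By Lemma 3(2), these columns contain a zigzag of colour $c$ and length $\lambda-o(1)$ between depths $x_0$ and $x_0+\lambda$. So for every $\delta>0$, a positive measure of columns in $T$ have $c$-value at least $v+\lambda-\delta$ at depth $x$. Now apply the first assertion. $\square$

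## 4 Special rows

Let $r$ be a row at $x\le2$. By (P1), its $c$-value at time $Y+t$ is at least $t$ for $0\le t\le\hat x$, with equality at $t=\hat x$. Let $\alpha_c(r)$ be the least $t\ge0$ for which equality holds. We call $r$ *special in $c$* if $\alpha_c(r)<\hat x$. The next observation follows from (P1) and (P3).

**Observation 7.** *Let $r$ be special in $c$, and put $\alpha=\alpha_c(r)$.*

1. *Its $c$-value at time $Y+t$ is $t$ for all $t\in[\alpha,\hat x]$, and its $\bar c$-value at time $Y+\alpha$ is already $\hat x$. In particular, $r$ is not special in $\bar c$.*
2. *For $\alpha<t<\hat x$, every column at $Y+t$ has $c$-value $t$ at all depths in $[t,x]$.*

Let $s_c(x,x')$ be the measure of the rows in $(x,x')$ that are special in $c$. The next lemma is the only place where we use cells outside $P$.

**Lemma 8.** *Almost every row $r'$ at a position $x'\in(1,2)$ is special in some colour $c$ and satisfies*
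$$\alpha_c(r)+s_c(x,x')\le1\quad\text{for every row }r\text{ at }x<x'\text{ that is special in }c.\tag{2}$$

**Proof.** Call a $c$-value of a finite line *real* if it is computed in $G_c$ with the grey cells removed.

Consider a zigzag in the rows up to $2$ that uses a grey cell $(x_0,Y+t_0)$ and ends by time $Y+t$. Its length is at most $x_0+(t-t_0)+o(1)\le t+o(1)$. So values exceeding $t$ at time $Y+t$ are attained without grey cells. Consequently, good finite rows converging to a row $r$ have real $c$-value at least $\alpha_c(r)-o(1)$ at time $Y+\alpha_c(r)$. If $r$ is special in $c$, then almost all their cells between times $Y+\alpha_c(r)$ and $Y+\hat x$ have colour $c$.

Let $r'$ violate the conclusion of the lemma. We claim that good finite rows converging to $r'$ have final real value $1-o(1)$ in both colours. This is immediate in a colour in which $r'$ is not special. So suppose that $r'$ is special in $c$, and that (2) fails for some $r$.

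Call a row at $u$ *usable* if its $\alpha_c$ is at most $\hat u-3\delta$. Take $\delta$ so small that $r$ and $r'$ are usable, and the usable rows between them have measure greater than $1-\alpha_c(r)$. Say that $\theta$ is *reached* at a given depth if almost all finite columns between $Y+\theta+\delta$ and $Y+\theta+2\delta$ have real $c$-value at least $\theta-o(1)$ by that depth, up to $o(1)$. Every usable row makes its own $\alpha_c$ reached.

Start with $\theta=\alpha_c(r)$. As long as $\theta\le1-3\delta$, process the next batch of usable rows, of measure $\delta$, as follows.

- If some row of the batch has $\alpha_c>\theta+\delta$, replace $\theta$ by this number.
- Otherwise, finite rows approximating the batch have colour $c$ in almost all columns between $Y+\theta+\delta$ and $Y+\theta+3\delta$. Lemma 3(2) gives a zigzag of length $\delta-o(1)$ in those columns of the first half of this range that have real value at least $\theta-o(1)$. Its last row shows that $\theta+\delta$ is reached. Replace $\theta$ by $\theta+\delta$.

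The second case uses that $\theta+3\delta$ never exceeds the current depth, and both cases preserve this. Each batch raises $\theta$ by at least $\delta$. So the process ends before $r'$, with $1-3\delta<\theta\le1-2\delta$. Since $r'$ is usable, the finite rows converging to it get real value at least $1-3\delta-o(1)$. As $\delta$ can be arbitrarily small, the claim follows.

Suppose that the violating rows have positive measure, and approximate a compact set of them of positive measure. For some $\eta>0$, we obtain $\Omega(n)$ finite rows in $(1,2-2\eta)$ whose final real values are both $1-o(1)$. These rows meet all finite columns in $(M,M+\eta)$. By Lemma 3(2), the cells where they meet contain a monochromatic zigzag with $\Omega(n)$ cells. It extends to a monochromatic zigzag with more than $n$ cells in the original colouring, a contradiction. $\square$

We can now describe where the special rows lie.

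**Proposition 9.** *The colours can be named, and $p\in(0,1]$ chosen, so that:*

**(a)** *every row at $x<p$ has values $(x,x)$ at time $Y$;*

**(b)** *every row at $x\in(p,1+p)$ is special in blue, and has blue value $x-p$ at time $Y+x-p$;*

**(c)** *every row at $x\in(1+p,2)$ is special in red, and has red value $x-1$ at time $Y+x-1$.*

**Proof.** If almost all rows in $(1,2)$ are special in the same colour, call it blue and put $p=1$.

Otherwise, each colour has a positive measure of special rows in $(1,2)$. By Observation 7, for $t$ close to $1$, a column at $Y+t$ has values $(t,t)$ at depth $1$. A row at $1$ agrees with it in some colour, which we call blue. This row is special in blue, so it has red value $1$ at time $Y+t$. By (P4), no row at $x<1$ is special in red. Let $1+p\in[1,2)$ be the infimum of the positions of rows that are special in red.

*No row $r'$ beyond $1+p$ is special in blue.* Suppose otherwise, and take $\theta<1$ sufficiently close to $1$. A column at $Y+\theta$ has values $(\theta,\theta)$ on $[\theta,1+p]$. By (P1) and (P2), all rows before $1+p$ have blue value at most $\theta$ at time $Y+\theta$. By (P3), all columns up to $Y+\theta$ have blue value at most $\theta$ at depth $1+p$.

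Choose a row that is special in red, lies before $r'$, and has position $x<1+p+(1-\theta)$. It reaches blue value $1$ before time $Y+1$. So some column at $Y+t$, with $t<1$, has blue value $1$ at depth $x$. For $t\le\theta$ this contradicts the Lipschitz property. For $t>\theta$ it contradicts Observation 7(2) applied to $r'$.

It follows that $p>0$, and that almost all rows in $(1+p,2)$ are special in red. Letting $x'\to2$ in (2) gives $\alpha_{\rm red}\le x-1$ for these rows, which proves (c).

By (c) and Observation 7, a column at $Y+t$ with $p<t<1$ has red value $t$ on $[t,1+p]$. It therefore agrees in red with no row in $(t,1+p)$. Thus
$$U=\{(x,Y+t):p<t<1,\ t<x<1+p\}$$
is blue. The blue value at $(x,Y+t)\in U$ is at least $t$. If $x-t<p$, then the diagonal through this point stays in $U$ until time $Y+1$, so by the diagonal rule the value is exactly $t$. Hence every row in $(p,1+p)$ is special in blue.

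In both cases, then, almost every row in $(p,1+p)$ is special in blue. Letting $x'\to1+p$ in (2) proves (b). It also shows that almost no row before $p$ is special in blue.

Let $z$ be a limit of rows whose positions decrease to $p$. By (b) and Observation 7, $z$ has values $(p,0)$ at time $Y$. The red part of (a) now follows from (P4).

For the blue part, Observation 7(2) applied to $z$ shows that a column at $Y+t$ with $0<t<p$ has blue value $t$ on $[t,p]$. So by (P3), a row before $p$ whose blue value increases after time $Y$ is special in blue. This proves (a) for almost every row, and hence for every row. $\square$

We keep the row $z$ from this proof. If $p<1$, we also fix a limit $w$ of rows whose positions decrease to $1+p$. Thus
$$z\text{ is at }p\text{ and has values }(p,0)\text{ at time }Y,$$
$$w\text{ is at }1+p\text{ and has values }(p,1)\text{ at time }Y+p.$$

**Lemma 10.** *Suppose that $p<1$.*

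1. *For $0<t<1$, every column at $Y+t$ has constant red value on $[\max(p,t),p+t]$.*
2. *For $p<t<1$, every column at $Y+t$ has blue value $1$ at depth $1+p$.*
3. *Every row in $(p,1+p]$ has positive blue value at time $Y$.*

**Proof.** By (b) and Lemma 5(3), the region given by $0<t<1$ and $\max(p,t)<x<p+t$ is blue. This gives (1).

By (P3) applied to $w$, some column at a position at most $Y+p$ has blue value $1$ at depth $1+p$. Let $p<v<1$. By (P1) and (P3), this column agrees in blue, at value $v$, with a row at a position at most $p+v$. By (b), the rows before $p+v$ have blue value less than $v$ at time $Y+p$. So this row is at $p+v$. Hence the common blue value in $U$ is at least $v$ at depth $p+v$. Letting $v\to1$ gives (2).

Now let $0<t\le p$ and $p<x<1+t$. A row at $x$ has red value $\hat x$ at time $Y+x-p$. So its red value at time $Y+t$ is at least
$$\min\big(\hat x,\ \hat x-(x-p-t)\big)>p.$$
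A column at $Y+t$ has red value at most $p$ down to depth $p+t$, by (1). By (P3), the same then holds down to depth $1+t$. Together with what we know about $U$, this shows that
$$W=\{(x,Y+t):0<t<1,\ \max(p,t)<x<1+\min(p,t)\}$$
is blue. By (2) and the diagonal rule, the blue value in $W$ is $x-p$ wherever $p<x-t<1$.

Thus a row at $x\in(p,1)$ has blue value $x-p$ at time $Y$. A row at $x\in[1,1+p)$ has blue value $x-p$ at time $Y+x-1$, and hence at least $1-p$ at time $Y$. By (c), a row at $x\in(1+p,2)$ has blue value $1$ at time $Y+x-1$, and hence at least $2-x$ at time $Y$. Every row at $1+p$ is a limit of rows of the last two kinds, so (3) follows. $\square$

## 5 The upper bound

The special rows also constrain the colouring near the origin. The next lemma is the link.

**Lemma 11.** *Let $x_0<x_1\le2$ and $y_0<y_1<Y$. Suppose that all columns in $(y_0,Y]$ have the same pair of values at depth $x_0$, and call these the base values. Suppose that some row $r$ at $x_1$ has both values at most the base values at time $y_1$, and has $c$-value above the base value at time $Y$. Then $(x_0,x_1)\times(y_0,y_1)$ has colour $\bar c$.*

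**Proof.** Subtract the base values throughout. By Lemma 5(2), it suffices to show that no column in $(y_0,y_1)$ has positive $c$-value at depth $x_1$.

Suppose that such columns exist. They have positive measure. They must agree with $r$ in $\bar c$, so their $\bar c$-value is $0$ on $[x_0,x_1]$. By Lemma 6, there is $\eta>0$ such that every row at $x\in(x_0,x_1)$ has $c$-value at least $\min(x-x_0,\eta)$ from time $y_1$ on. We may take $\eta$ smaller than both $x_1-x_0$ and the $c$-value of $r$ at time $Y$.

For $0<\ell<\eta$, an *$\ell$-column* is a column that agrees with $r$ in $c$ at value $\ell$. Such columns exist by (P3), and they lie in $(y_1,Y)$. An $\ell$-column agrees in $c$ with no row in $(x_0+\ell,x_1)$, so it agrees with all of these rows in $\bar c$. Moreover, its $c$-value is already $\ell$ at depth $x_0+\ell$, so by (P1) its $\bar c$-value there is $0$.

Fix one $\ell$-column. Taking a limit of rows in $(x_0+\ell,x_1)$, we get a row $r^*$ at $x_0+\ell$ whose $\bar c$-value is $0$ where it crosses this column.

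The $\ell'$-columns with $\ell'<\ell/2$ have positive measure, come before the fixed column, and agree with $r^*$ in $\bar c$. So their $\bar c$-value is $0$ on $[x_0,x_0+\ell]$. By Lemma 6, almost all of them agree in $c$ with the rows in $(x_0+\ell/2,x_0+\ell)$, a contradiction. $\square$

**Claim 12.** *The transpose of Proposition 9 holds with the same $p$ and the same names for the colours. In particular, at all depths up to $Y$,*
$$\text{a column at }y\in(p,1+p)\text{ has blue value at most }y-p,\tag{3}$$
$$\text{a column at }y\in(1+p,2)\text{ has red value at most }y-1.\tag{4}$$
*Moreover, the square $(0,p)^2$ is blue.*

**Proof.** By (a), (P3) and compactness, some column at $y\le Y$ has blue value $p$ at depth $p$. By (P1), $y\ge p$ and its red value there is $0$. It must agree with $z$ in red, so $z$ has values $(0,0)$ at time $p$. Lemma 11, with $x_0=y_0=0$ and $c$ red, shows that $(0,p)^2$ is blue.

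Our assumptions are symmetric in rows and columns. So the transpose of Proposition 9 holds with some $p'$ and some naming of the colours, and $(0,p')^2$ is blue under that naming. The two namings therefore coincide. If $p'>p$, then $z$ crosses the blue square $(0,p')^2$ and acquires a positive blue value, which is impossible. By symmetry, $p'=p$. $\square$

**Claim 13.** *Every column in $(2p,Y]$ has values $(p,0)$ at depth $p$. Every column in $(Y,M)$ has red value $p$ at depth $p$.*

**Proof.** By Claim 12 and the diagonal rule, the rows at $x<p$ have blue value $x$ from time $p$ on. Consider a column at $y\in(p,Y]$, and let $h$ be its blue value at depth $p$. It agrees in blue with no row in $(h,p)$. So it agrees with all these rows in red, and it has values $(0,h)$ at depth $h$.

For $0<\delta<p$, the rectangle $(\delta,p)\times(p,p+\delta)$ is red by (3). So a row at $x\in(\delta,p)$ has red value at least $\min(x-\delta,\delta)$ at time $p+\delta$. If $0<h<p$, then taking $\delta<\min(h,y-p)$ contradicts the previous paragraph. Thus $h\in\{0,p\}$.

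For $y<2p$ we have $h=0$, by (3). Hence $(0,p)\times(p,2p)$ is red, and the rows at $x<p$ have red value $x$ from time $2p$ on. Every column in $(2p,Y]$ therefore has values $(p,0)$ or $(0,p)$ at depth $p$. By (P3), the values of $z$ are constant on $[2p,Y]$, so they equal $(p,0)$. Now (P2) excludes $(0,p)$.

Finally, consider a column at $Y+t$. If $0<t<p$, it has blue value $t$ on $[t,p]$, so by (a) it agrees in red with the rows in $(t,p)$. If $t\ge p$, it is still in the grey triangle at depth $p$. In both cases its red value at depth $p$ is $p$. $\square$

The next two claims assume that $p<1$.

**Claim 14.** *Every row in $(p,1+p]$ has positive blue value at every time after $1+p$.*

**Proof.** Suppose that a row $r$ at $x_1\in(p,1+p]$ has blue value $0$ at a time $y_2>1+p$. By Lemma 10(3), its blue value at time $Y$ is positive, so $y_2<Y$.

We first show that the red value of $r$ at time $1+p$ is at most $p$. Suppose not, and take $\delta$ small. By (4), the columns in $(1+p,1+p+\delta)$ must agree with $r$ in blue, so their blue value is $0$ down to depth $x_1$. Hence $(p,x_1)\times(1+p,1+p+\delta)$ is red. By (4) again, the rows in $(p,x_1)$ have red value at most $p$ at time $1+p$.

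By Claim 13 and (P3), the columns in $(2p,1+p)$ then have red value $p$ on $[p,x_1]$. So $(p,x_1)\times(2p,1+p)$ is blue, and these columns have positive blue value at depth $x_1$. They must therefore agree with $r$ in red, at value $p$. This contradicts our supposition.

We can thus apply Lemma 11 with $x_0=p$, $y_0=2p$, $y_1=1+p$ and $c$ blue. It shows that $(p,x_1)\times(2p,1+p)$ is red. By the diagonal rule, every row at $x\in(p,x_1)$ has red value $\hat x$ from time $1+p$ on.

Again take $\delta$ small. By (4), the rectangle $(p+\delta,x_1)\times(1+p,1+p+\delta)$ is blue. So the rows in $(p+2\delta,x_1)$ have blue value at least $\delta$ from time $y_2$ on.

By (P3) applied to $r$, some column in $(y_2,Y]$ has a blue value in $(0,\delta)$ at depth $x_1$. It agrees in blue with no row in $(p+2\delta,x_1)$. So its blue value is constant there, and it agrees with these rows in red. Its red value at depth $p+2\delta$ is therefore $p+2\delta$. By (P1), its blue value at that depth is $0$, a contradiction. $\square$

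**Claim 15.** *The rectangle $(p,1+p)\times(1+p,Y+p)$ is blue.*

**Proof.** We first show that
$$\text{no column at }y>1+p\text{ has red value }x\text{ at a depth }x>\max(p,y-Y).\tag{5}$$
The red value of such a column has slope $1$ on $[0,x]$. For $y>Y$ this contradicts Lemma 10(1). For $y\le Y$, the column has blue value $0$ at depth $x$. It cannot agree with $w$ in red, so it agrees with $w$ in blue, at a value that is positive by Claim 14. By (P3), some row in $[x,1+p]$ then has blue value $0$ at time $y$, contrary to Claim 14.

By (b), a row at $x\in(p,1)$ reaches red value $x$ by time $Y+x-p$. By (P3) and (5), it does so by time $1+p$.

Let $r$ be a row in $[1,1+p]$ with red value at most $p$ at time $1+p$, chosen with the least possible position $x_1$. Such a row exists because $w$ qualifies.

Consider a column in $(1+p,Y+p)$. Its red value at depth $p$ is $p$, by Claim 13. By (5), it agrees in red with no row in $(p,1)$. By the choice of $x_1$, it crosses no row of red value $p$ in $[1,x_1)$. So by (P3), its red value is $p$ throughout $[p,x_1]$.

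It follows from (P3) that the red value of $r$ is still at most $p$ at time $Y+p$. Thus $r$ is special in red, and (b) forces $x_1=1+p$. The claim now follows from Lemma 5(2). $\square$

**Proof of Theorem 1.** Put $\gamma=(M-1)/2=(1+\sqrt2)/2$, so that $\gamma>1$ and $2+\gamma<M$.

Suppose that $p=1$. By Claim 13, all columns in $(2,M)$ have red value $1$ at depth $1$. So the open part of $P$ with $x>1$ and $y>2$ is blue. The diagonal rule, applied close to the segment from $(1,2)$ to $(1+\gamma,2+\gamma)$, gives a blue value greater than $1$. This contradicts (P1).

Suppose that $p<1$. By Claim 15 and the diagonal rule, together with Lemma 10(2), all columns in $(2+p,M)$ have blue value $1$ at depth $1+p$. So the open part of $P$ with $x>1+p$ and $y>2+p$ is red. By Claim 13, the red value there is at least $p$. The diagonal rule, applied close to the segment from $(1+p,2+p)$ to $(1+\gamma,2+\gamma)$, gives a red value greater than $1$. This again contradicts (P1). $\square$

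## 6 The lower bound

In this section coordinates are integers again. A *chain* is a sequence of cells that increases strictly in both coordinates. Taking every second cell of a zigzag gives a chain. So if all chains in a set have at most $k$ cells, then all zigzags in it have length at most $2k$.

Let $T_s$ be the set of pairs of positive integers with sum at most $s$. We shall obtain most of our colouring by sliding the cells of a small triangle along their diagonals.

**Lemma 16.** *Let $\varphi:T_s\to\{0,\dots,k\}$ be non-decreasing in each coordinate. Colour the cells $e+(\varphi(e),\varphi(e))$, for $e\in T_s$, red, and colour the rest of $T_{s+2k}$ blue. Then every blue chain has at most $k$ cells.*

**Proof.** The map is injective and preserves diagonals, so each diagonal has at most $k$ blue cells. Give each blue cell its rank among the blue cells of its diagonal. It suffices to show that ranks increase strictly along blue chains.

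Let $D_j$ consist of the cells of $T_s$ with $\varphi<j$, together with all integer points that have a non-positive coordinate. The sets $D_j$ are closed downwards and grow with $j$. A blue cell of rank $j$ equals $u+(j,j)$, where $u$ is the last point of $D_j$ on its diagonal.

Suppose that a blue cell $u'+(j',j')$ of rank $j'\le j$ exceeds $u+(j,j)$ in both coordinates. Then $u+(1,1)\le u'\in D_{j'}\subseteq D_j$, contradicting the choice of $u$. $\square$

**Proof of Theorem 2.** We colour $T_{32d}$ so that every monochromatic zigzag has length at most $12d$.

Cells with both coordinates at most $5d$ are blue. Cells with exactly one coordinate at most $5d$ are red. The remaining cells form a copy of $T_{22d}$ in the coordinates $(i,j)=(x-5d,y-5d)$. We colour it by Lemma 16, with $s=10d$ and $k=6d$.

The function $\varphi(a,b)$ is symmetric and vanishes on the square $Q=[1,5d]^2$. For $b>5d$ it is given by the table below, which divides the corresponding red cells into three pieces. The table also records where these cells $(i,j)$ lie, and gives each of them a label in $\{1,\dots,d\}$.

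| Piece | Cells $(a,b)$ with $b>5d$ | $\varphi(a,b)$ | Rows $i$ | Columns $j$ | Label |
|---|---|---|---|---|---|
| $A$ | $b\le6d$, $a+b\le8d$ | $0$ | $(0,3d]$ | $(5d,6d]$ | $j-5d$ |
| $B$ | $b>6d$, $a+b\le8d$ | $3d+\min(a,b-6d)$ | $(3d,5d]$ | $(9d,11d]$ | $\frac12\min(i-3d,\,j-9d)$ |
| $C$ | $8d<a+b\le10d$ | $6d$ | $(6d,11d]$ | $(11d,16d]$ | $\lceil(i+j-20d)/2\rceil$ |

The label in $B$ equals $\min(a,b-6d)$, so it is an integer. The transposed pieces $A',B',C'$ are labelled symmetrically. The function $\varphi$ is non-decreasing in each coordinate, so Lemma 16 applies.

*Blue zigzags.* The blue square at the origin shares no line with any other blue cell, and its chains have at most $5d$ cells. All other blue chains have at most $6d$ cells, by Lemma 16. So blue zigzags have length at most $12d$.

*Red zigzags.* Let $F$ consist of $Q$ and the cells with exactly one of $x,y$ at most $5d$. For $1\le t\le5d$, consider the staircase formed by the following segments, in the coordinates $(x,y)$:

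- row $t$, from column $5d+t$ onwards;
- column $5d+t$, between rows $t$ and $5d+t$;
- the transposes of these two segments.

These $5d$ staircases cover $F$, and a chain meets each of them at most once. The cells of a red zigzag that lie in $F$ form an initial segment of it, which therefore has length at most $10d$.

The rest of the zigzag lies in the six labelled pieces. Within one piece, the label is non-decreasing along lines, and it increases strictly when both coordinates increase.

By the table, the only two pieces that share a row are $B'$ and $C$. In a common row $i$, the cells of $B'$ come first and have labels at most $(i-9d)/2$. The cells of $C$ have $j>11d$, so their labels are greater than $(i-9d)/2$. The same applies to columns, with $B$ and $C'$.

Hence the label increases strictly over any two consecutive steps, and this part of the zigzag has length at most $2d$. So red zigzags have length at most $12d$. Since $AP_{12d+2}$ is a zigzag of length $12d+1$, the theorem follows. $\square$

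## 7 Concluding remarks and open problems

We have shown that
$$\frac83\le\liminf_{n\to\infty}\frac{R_<(AP_n)}{n}\le\limsup_{n\to\infty}\frac{R_<(AP_n)}{n}<2+\frac{\sqrt2}{2}.$$
The main remaining problem is to decide whether the limit exists, and to find it. The known values for $3\le n\le13$ agree with $\lfloor(8n-11)/3\rfloor$, but they also agree with (1), so small cases are weak evidence here. We see no reason for $8/3$ to be optimal.

Since our upper bound uses compactness, it does not identify any particular $n$ for which (1) is strict. It would be interesting to find the smallest such $n$, and to prove Theorem 1 with an explicit $\varepsilon$. The question from [2], whether $AP_n$ minimises the ordered Ramsey number among all orderings of the path, also remains open.

## References

[1] M. Balko, *A survey on ordered Ramsey numbers*, arXiv:2502.02155.

[2] M. Balko, J. Cibulka, K. Král and J. Kynčl, *Ramsey numbers of ordered graphs*, Electron. J. Combin. 27 (2020), P1.16.

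[3] M. Balko, V. Jelínek and P. Valtr, *On ordered Ramsey numbers of bounded-degree graphs*, J. Combin. Theory Ser. B 134 (2019), 179–202.

[4] J. Barát, A. Freschi and G. Tóth, *Matchings avoiding ordered patterns*, arXiv:2512.15461.

[5] D. Conlon, J. Fox, C. Lee and B. Sudakov, *Ordered Ramsey numbers*, J. Combin. Theory Ser. B 122 (2017), 353–383.

[6] P. Erdős and G. Szekeres, *A combinatorial problem in geometry*, Compositio Math. 2 (1935), 463–470.

[7] Z. Füredi and P. Hajnal, *Davenport–Schinzel theory of matrices*, Discrete Math. 103 (1992), 233–251.

[8] L. Gerencsér and A. Gyárfás, *On Ramsey-type problems*, Ann. Univ. Sci. Budapest. Eötvös Sect. Math. 10 (1967), 167–170.

[9] R. L. Graham and D. J. Kleitman, *Increasing paths in edge ordered graphs*, Period. Math. Hungar. 3 (1973), 141–148.

[10] G. Kucheriya, A. Lo, J. Petr, A. Sgueglia and J. Yan, *Ordered Ramsey and Turán numbers of alternating paths and their variants*, arXiv:2603.12358.

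[11] G. Kucheriya, J. Petr and J. Yan, *New results on cyclic and ordered Ramsey numbers*, arXiv:2611.08375.
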